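\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sqread}{\operatorname{sqread}}
\newcommand{\unf}{\operatorname{unf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\RSST}{\mathrm{RSST}}
\newcommand{\sq}[4]{\begin{array}{|c|c|}\hline #1&#2\\ \hline #3&#4\\ \hline\end{array}}

\title{Kronecker coefficients for ribbons with two turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

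\begin{abstract}
A hook is a ribbon with at most one turn. We give a positive tableau rule for
the Kronecker coefficients $g_{\lambda\mu\nu}$ in which $\lambda$ and $\mu$ are
arbitrary and $\nu$ is a ribbon with at most two turns. The tableaux are
those that Blasiak used for LLT polynomials of three skew shapes, which
accounts for a parallel observed by Blasiak and Liu \cite{BL}. We also give an
exact form of Lascoux's heuristic, and with it a rule for every ribbon $\nu$,
when $\mu$ does not contain $(4,4,4,3)$. This includes all double hooks $\mu$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Kronecker coefficient}
$g_{\lambda\mu\nu}=\langle s_\lambda*s_\mu,s_\nu\rangle$ records how the tensor
product of two irreducible representations of the symmetric group decomposes.
The same formula defines it when $\nu$ is a skew shape. The Kronecker problem
asks for a set of simply described objects counted by $g_{\lambda\mu\nu}$.
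Ribbons $\nu$ are a natural test case, since they give the expansion of
$s_\lambda*s_\mu$ in fundamental quasisymmetric functions \cite{Ges}.

Lascoux \cite{Las} treated the product of two hooks by composing permutations.
Blasiak \cite{BHook} found a rule for one hook and two arbitrary shapes, and
Liu \cite{Liu} simplified it. Blasiak and Liu \cite{BL} then derived Liu's rule
from an identity for noncommutative super Schur functions. They noticed that
this identity closely resembles the one behind Blasiak's formula for LLT
polynomials of three skew shapes \cite{BLLT}, although neither seemed to imply
the other. Recently, Lauda and Panova \cite{LP} gave a rule for one two-row
shape, and Pak and Slonim \cite{PS} found a $\#\mathsf P$ function that agrees
with almost all Kronecker coefficients. Guo, Kang and Xiong \cite{GKX} describe
every Kronecker coefficient by a greedy procedure on exponentially long lists
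of tableaux.

In this paper we
\begin{itemize}
\item prove a positive rule for $g_{\lambda\mu\nu}$ when $\lambda,\mu$ are
arbitrary and $\nu$ is a ribbon made of three straight segments of any lengths,
\item deduce this rule, and in particular a hook rule, from the LLT identity
of \cite{BLLT}, and
\item repair Lascoux's heuristic, at the level of descent sets, for a class of
shapes that contains the double hooks.
\end{itemize}
These results fall short of solving the Kronecker problem, even for all
ribbons. For straight shapes beyond hooks, they count certain sums of
coefficients and not the individual terms (see Corollary~\ref{c:sum}).

\section{Main results}\label{s:main}

This section states the two rules and illustrates them. They are proved in
Sections~\ref{s:proofs}--\ref{s:mainproof}.

\subsection{Colored words}

Diagrams are drawn in English notation, and the box $(i,j)$ has
\emph{content} $j-i$. The \emph{content word} of a standard tableau lists the
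contents of the boxes holding $1,2,\dots,n$.

Our letters are integers. For $k\in\ZZ$ and $j\in\{1,2,3\}$, we write
\[ k_j=3k+j \]
and say that this letter has \emph{content} $k$ and \emph{color} $j$. A word or
tableau has \emph{type} $(a,c,b)$ if it has $a$, $c$ and $b$ letters of colors
$1$, $2$ and $3$, respectively.

\begin{definition}
The \emph{unfolding} $\unf(w)$ of a word $w$ lists the contents of its letters
of color $1$ from left to right, then those of color $2$ from right to left,
and then those of color $3$ from left to right. The word $w$ is
\emph{$\mu$-admissible} if $\unf(w)$ is the content word of a standard tableau
of shape $\mu$.
\end{definition}

\subsection{Main theorem}

The following tableaux and reading words are due to Blasiak \cite{BLLT}; see
also \cite[\S7]{BF}.

\begin{definition}
Let $\RSST_\lambda$ be the set of integer fillings of $\lambda$ that increase
strictly along rows and down columns, and increase by at least $3$ at each step
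down a diagonal. For $T\in\RSST_\lambda$, \emph{circle} each entry $x$ whose
western neighbor is $x-1$. The word $\sqread(T)$ reads the diagonals from
southwest to northeast. On each diagonal it reads the circled entries in the
direction $\nwarrow$, and then the others in the direction $\searrow$.
\end{definition}

We call $T\in\RSST_\lambda$ \emph{$\mu$-admissible} if $\sqread(T)$ is
$\mu$-admissible. Let $\prec$ be the order on the boxes of $\lambda$ that lists
the diagonals from southwest to northeast, each in the direction $\searrow$.
We call $T$ \emph{framed} if, for $\prec$, some box of color $2$ precedes all
boxes of color $3$, and some box of color $2$ follows all boxes of color $1$.

For $a,b,c\ge0$, let $Z(a,c,b)$ be the ribbon whose rows, from bottom to top,
have lengths $a+1,1^c,b+1$. It consists of a row, a column and another row.

\begin{theorem}\label{t:main}
Let $\lambda$ and $\mu$ be any partitions of $n=a+b+c+2$. Then
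$g_{\lambda\,\mu\,Z(a,c,b)}$ is the number of framed $\mu$-admissible tableaux
$T\in\RSST_\lambda$ of type $(a,c+2,b)$.
\end{theorem}

The remaining ribbons with two turns consist of a column, a row and another
column. They are covered by the symmetry
$g_{\lambda\mu\nu}=g_{\lambda\mu'\nu'}$.

\subsection{Relation to straight shapes}

The coefficient of $s_\nu$ in $s_{Z(a,c,b)}$ counts the standard tableaux of
shape $\nu$ with descent set $\{a+1,\dots,a+c+1\}$ \cite{Ges}. In such a
tableau the first $a+c+2$ entries fill the hook $(a+1,1^{c+1})$, and the rest
form a horizontal strip in the first two rows. Hence
\[
s_{Z(a,c,b)}=\sum_{j=0}^{\min(a,b)}s_{(a+b+1-j,\;j+1,\;1^c)}.
\]
The conditions in Theorem~\ref{t:main} can be checked in time polynomial in
$n$, so we obtain the following.

\begin{corollary}\label{c:sum}
For any partitions $\lambda,\mu$ of $a+b+c+2$, the sum
\[ \sum_{j=0}^{\min(a,b)} g_{\lambda\,\mu\,(a+b+1-j,\;j+1,\;1^c)} \]
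counts the tableaux of Theorem~\ref{t:main}. For unary input, this sum is in
$\#\mathsf P$.
\end{corollary}

The case $b=0$ is a rule for one hook shape. When $c=0$, the sum can be handled
by the Littlewood--Richardson rule. We know of no earlier rule for general
$a$, $b$ and $c$.

\begin{example}
Take $\lambda=(3,1,1)$, $\mu=(3,2)$ and $a=b=c=1$. The framed
$\mu$-admissible tableaux of type $(1,3,1)$ are
\[
\begin{array}{rrr}-1&5&9\\1\\2\end{array}\qquad\qquad
\begin{array}{rrr}-1&1&5\\3\\8\end{array}\qquad\qquad
\begin{array}{rrr}-1&3&5\\1\\8\end{array}
\]
The first has reading word $2,1,-1,5,9$, that is,
$0_2\,0_1\,(-1)_2\,1_2\,2_3$. This unfolds to $0,1,-1,0,2$, the content word of
the standard tableau with rows $125$ and $34$. The count agrees with
$g_{\lambda\mu(3,1,1)}+g_{\lambda\mu(2,2,1)}=2+1$.
\end{example}

\subsection{The Lascoux heuristic}

Write $Q_D$ for the fundamental quasisymmetric function of degree $n$ indexed
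by $D\subseteq[n-1]$. Lascoux's heuristic composes the permutations in two
Knuth classes. The descent sets of the products give $s_\lambda*s_\mu$ when
$\mu$ is a hook, but the heuristic is not exact in general
\cite{Las,GR,BL}. We change the two sets of permutations.

A bijection $\ell$ from the boxes of $\mu$ to $[n]$ is a \emph{narrow labeling}
if each step north or east increases $\ell$ by $1$, $2$ or $3$. Given $\ell$
and $U\in\SYT(\mu)$, let $w_U$ be the permutation that lists the labels of the
boxes holding $1,\dots,n$. Every $T\in\SYT(\lambda)$ lies in $\RSST_\lambda$,
so it also determines a permutation $\sqread(T)$.

\begin{theorem}\label{t:lascoux}
Every partition $\mu$ that does not contain $(4,4,4,3)$ has a narrow labeling.
For such a labeling and any partition $\lambda$ of the same size,
\[
s_\lambda*s_\mu=\sum_{T\in\SYT(\lambda)}\ \sum_{U\in\SYT(\mu)}
Q_{\Des(\sqread(T)^{-1}\circ\, w_U)}.
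\]
Equivalently, for any ribbon $\nu$, the coefficient $g_{\lambda\mu\nu}$ counts
the pairs $(T,U)$ for which this permutation has descent composition $\nu$.
\end{theorem}

For example, if $\lambda=\mu=(2,1)$, then $\sqread(T)\in\{213,312\}$ and
$w_U\in\{213,231\}$. The four products are $123$, $132$, $321$ and $312$, and
they give $s_3+s_{21}+s_{111}$.

\subsection{Organization}

Section~\ref{s:proofs} recalls the identity of \cite{BLLT}, counts all
admissible tableaux of a given type, and proves Theorem~\ref{t:lascoux}.
Section~\ref{s:reading} gives a more symmetric description of admissible
tableaux. Section~\ref{s:mainproof} constructs two recoloring involutions and
proves Theorem~\ref{t:main}. Section~\ref{s:compare} compares the argument with
that of \cite{BL}.

\section{Some proofs}\label{s:proofs}

\subsection{Noncommutative Schur functions}

Fix a finite interval of integers that contains all letters under discussion.
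Let $\U$ be the free associative ring on generators $u_x$, for $x$ in this
interval. We identify monomials with words and declare the words orthonormal.
Following Fomin and Greene \cite{FG}, let $e_k(\mathbf u)$ be the sum of the
strictly decreasing words of length $k$, and set
\[
\mathfrak J_\lambda(\mathbf u)=\sum_{\pi\in\mathcal S_t}\sgn(\pi)\,
e_{\lambda'_1+\pi(1)-1}(\mathbf u)\cdots e_{\lambda'_t+\pi(t)-t}(\mathbf u),
\qquad t=\lambda_1 .
\]
We use two ideals. The first, $I_3$, is given by the relations
\[
u_x^2=0,\qquad u_xu_{x\pm3}u_x=0,\qquad
u_xu_y=u_yu_x\quad\text{for }|x-y|\ne3 .
\]
The quotient $\U/I_3$ is Lam's algebra of $3$-ribbon Schur operators
\cite{Lam} at $q=1$. The second, $I_{\le3}$, is generated by the words with a
repeated letter and by the elements
\[
[u_x,u_z]\quad\text{for }z-x>3,\qquad\qquad
[u_y,[u_x,u_z]]\quad\text{for }x<y<z\le x+3 .
\]
The next theorem is the main result that we take from the literature.

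\begin{theorem}[{Blasiak \cite[Theorems 1.1 and 4.8]{BLLT}; see also
\cite[Theorem 7.8]{BF}}]\label{t:blasiak}
Modulo either $I_3$ or $I_{\le3}$,
\[ \mathfrak J_\lambda(\mathbf u)\equiv\sum_{T\in\RSST_\lambda}\sqread(T), \]
where the entries of $T$ range over the chosen interval.
\end{theorem}

For a set $W$ of words of length $n$, put $F_W=\sum_{w\in W}Q_{\Des(w)}$ and
$\gamma_W=\sum_{w\in W}w$. The following is the usual way of applying such an
identity \cite{FG,BF}.

\begin{corollary}\label{c:FG}
Suppose that $F_W$ is symmetric and that $\gamma_W$ is orthogonal to $I_3$ or
to $I_{\le3}$. Then $\langle F_W,s_\lambda\rangle$ is the number of
$T\in\RSST_\lambda$ with $\sqread(T)\in W$.
\end{corollary}

\begin{proof}
The number
$\langle e_{\alpha_1}(\mathbf u)\cdots e_{\alpha_t}(\mathbf u),\gamma_W\rangle$
is the coefficient of $\mathbf x^\alpha$ in
$\sum_{w\in W}Q_{[n-1]\setminus\Des(w)}=\omega F_W$, so it equals
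$\langle e_\alpha,F_W\rangle$. The Jacobi--Trudi formula then gives
$\langle\mathfrak J_\lambda(\mathbf u),\gamma_W\rangle
=\langle s_\lambda,F_W\rangle$. Now apply Theorem~\ref{t:blasiak}.
\end{proof}

\subsection{Counting admissible tableaux}

A standard tableau of a given skew shape $\theta$ is determined by its content
word. We need three other standard facts about these words.
\begin{itemize}
\item[(C1)] Exchanging two adjacent terms that differ by at least $2$ gives
another content word of the same shape.
\item[(C2)] Between any two terms equal to $k$, both $k-1$ and $k+1$ occur.
\item[(C3)] The sum of $Q_{\Des(w)}$ over the content words of shape $\theta$
is $s_\theta$. The sum over their reversals is $s_{\theta'}$.
\end{itemize}
We also use Littlewood's formula \cite{Lit}. If $f_i$ is homogeneous of degree
$\alpha_i$, then
\begin{equation}\label{e:lit}
s_\mu*(f_1\cdots f_r)=\sum\ \prod_{i=1}^r\bigl(s_{\mu^i/\mu^{i-1}}*f_i\bigr),
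\end{equation}
where the sum is over the chains
$\varnothing=\mu^0\subseteq\dots\subseteq\mu^r=\mu$ with
$|\mu^i/\mu^{i-1}|=\alpha_i$.

\begin{proposition}\label{p:count}
Let $\lambda,\mu$ be partitions of $a+b+c$. The number of $\mu$-admissible
$T\in\RSST_\lambda$ of type $(a,c,b)$ is
$\langle s_\lambda*s_\mu,\,h_ae_ch_b\rangle$.
\end{proposition}

\begin{proof}
Let $W$ be the set of $\mu$-admissible words of type $(a,c,b)$. By (C2), no word
of $W$ has a factor $x,x$ or $x,x\pm3,x$. Exchanging adjacent letters of
different colors does not change the unfolding. Exchanging adjacent letters of
the same color that differ by at least $6$ preserves $W$ by (C1). Thus
$\gamma_W$ is orthogonal to $I_3$.

To specify a word of $W$, choose a chain $\mu^1\subseteq\mu^2\subseteq\mu$ whose
three pieces have sizes $a,c,b$. Then choose a content word for each piece,
reverse the second, color the three words, and shuffle them. The colors use
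disjoint sets of letters, so (C3) and \eqref{e:lit} give
\[
F_W=\sum s_{\mu^1}\,s_{(\mu^2/\mu^1)'}\,s_{\mu/\mu^2}=s_\mu*(h_ae_ch_b).
\]
The proposition follows from Corollary~\ref{c:FG}.
\end{proof}

\subsection{Proof of Theorem \ref{t:lascoux}}

The hypothesis says that $\mu$ omits the box $(4,3)$ or the box $(3,4)$. In the
first case, define
\[
f(i,j)=\begin{cases}3j-2i&\text{if }j-i\ge-1,\\
j-2i+3&\text{if }j-i\le-2.\end{cases}
\]
The boxes of the first kind lie in the first three rows and receive distinct
values $\ge-1$. Those of the second kind lie in the first two columns and
receive distinct values $\le-2$. A step north or east between boxes of the same
kind increases $f$ by $1$, $2$ or $3$. The other steps are
$(3,1)\to(2,1)$, $(3,1)\to(3,2)$ and $(4,2)\to(3,2)$, with increases $1$, $2$
and $3$. Ranking the boxes by $f$ therefore gives a narrow labeling. If $\mu$
omits $(3,4)$, use $-f(j,i)$.

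Now fix a narrow labeling, and identify boxes with their labels. Fix a
composition $\alpha$ of $n$. For a chain as in \eqref{e:lit}, with pieces
$\theta_i=\mu^i/\mu^{i-1}$, call two boxes \emph{linked} if they share an edge
and lie in the same piece. Let $W$ be the set of permutations in which the
western or northern box of each linked pair comes first. The labels increase
along rows and decrease down columns, so $F_W=\prod_is_{\theta_i}$.

We claim that $\gamma_W$ is orthogonal to $I_{\le3}$. Membership in $W$ is
unaffected by exchanging adjacent letters that are not linked. This takes care
of the generators $[u_x,u_z]$ with $z-x>3$. It also takes care of
$[u_y,[u_x,u_z]]$, unless $x$ is linked to $z$ and $y$ is linked to one of
them. If $y$ is linked to $x$, then $y$ and $z$ are the northern and eastern
neighbors of $x$. The fourth box of this $2\times2$ square lies in the same
piece, and it is read between $y$ and $z$ in every word of $W$. Thus no word of
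$W$ has $x,y,z$ in consecutive positions. If $y$ is linked to $z$, the same
argument applies to the western and southern neighbors of $z$. This proves the
claim.

By \eqref{e:lit} and Corollary~\ref{c:FG}, the coefficient of
$\mathbf x^\alpha$ in $s_\lambda*s_\mu$ counts the pairs consisting of a chain
and a tableau $T\in\SYT(\lambda)$ with $\sqread(T)\in W$. Given such a pair,
number the boxes of $\theta_1,\theta_2,\dots$ in turn, taking each piece in the
order in which its boxes appear in $\sqread(T)$. For fixed $T$, this is a
bijection onto the $U\in\SYT(\mu)$ such that all descents of
$\sqread(T)^{-1}\circ w_U$ are partial sums of $\alpha$. The two sides of the
theorem therefore have the same coefficient of $\mathbf x^\alpha$. \qed

\section{Reading words of admissible tableaux}\label{s:reading}

To avoid confusion with the contents of letters, we call $j-i$ the
\emph{level} of the box $(i,j)$ of a tableau $T\in\RSST_\lambda$. A $2\times2$
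square of $T$ is \emph{tight} if its northwest and southeast entries, which we
call its \emph{corners}, differ by $3$. We will use the following observation
throughout: entries on one level differ by at least $3$, and if they differ by
exactly $3$, then they are the corners of a tight square. In $\sqread(T)$, the
southeast corner comes first if and only if it is circled.

The next lemma excludes two patterns. We refer to \cite[\S3]{BLLT} for a
general study of the tableaux whose words survive in Lam's algebra.

\begin{lemma}\label{l:regular}
Every tight square of a $\mu$-admissible tableau has four distinct entries.
\end{lemma}

\begin{proof}
Suppose not. Choose a tight square whose southwest and northeast entries are
both $r$, with the level $d$ of its southwest box as small as possible. By
(C2), both $r-3$ and $r+3$ are read between these two entries.

Suppose that the corners are $r-1$ and $r+2$. Then $r-3$ is not on level $d+1$.
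An $r-3$ on level $d+2$ would be read after the northeast $r$, since that $r$
is circled. So there is an $r-3$ on level $d$ that is read after the southwest
$r$. This $r$ is then circled, and its western and northern neighbors both
equal $r-1$. This contradicts the choice of $d$.

Suppose that the corners are $r-2$ and $r+1$. Then $r+3$ is not on level $d+1$.
An $r+3$ on level $d+2$ would have western neighbor $r+1$, so it would be read
after the northeast $r$. So there is an uncircled $r+3$ on level $d$. Its
western and northern neighbors both equal $r+1$, which again contradicts the
choice of $d$.
\end{proof}

\begin{definition}
An integer filling of a skew shape is \emph{regular} if it increases strictly
along rows and down columns, increases by at least $3$ at each step down a
diagonal, and has only tight squares of the forms
\[
\text{(N)}\quad\sq{x}{x+1}{x+2}{x+3}\qquad\qquad
\text{(S)}\quad\sq{x}{x+2}{x+1}{x+3}\ .
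\]
A \emph{reading order} lists the boxes by increasing level, with $x+3$ before
$x$ in each square (N), and with $x$ before $x+3$ in each square (S).
\end{definition}

Two entries that are equal or differ by $3$ occur in the same relative order in
all reading orders. By (C1), if one reading word of a regular tableau is
$\mu$-admissible, then all of them are. Lemma~\ref{l:regular} thus identifies
the $\mu$-admissible elements of $\RSST_\lambda$ with the regular tableaux of
shape $\lambda$ whose reading words are $\mu$-admissible.

Regular tableaux have two symmetries, as one checks on the squares (N) and (S).
\begin{itemize}
\item \emph{Reflection} moves the box $(i,j)$ to $(-j,-i)$ and replaces $x$ by
$3-x$. It preserves levels and reading orders, and it exchanges the colors $1$
and $2$.
\item \emph{Rotation} moves the box $(i,j)$ to $(-i,-j)$ and replaces $x$ by
$4-x$. It reverses levels and reading orders, and it exchanges the colors $1$
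and $3$. It reverses and negates the unfolding.
\end{itemize}

\section{Proof of Theorem \ref{t:main}}\label{s:mainproof}

\subsection{Recoloring a box}

Call a letter \emph{low} if it has color $1$ or $2$. Recoloring the last low
letter of a word from one low color to the other does not change the unfolding.
The difficulty is that the same change in a tableau could create a repeated
entry in a row or column, or alter the reading order. We show that
admissibility rules this out.

If the unfolding of a word satisfies (C2), then the word has the following
properties.
\begin{itemize}
\item[(P1)] Between any two occurrences of $x$, both $x-3$ and $x+3$ occur.
\item[(P2)] Suppose that $k_1$ and $k_2$ both occur, and let $m=k\pm1$. Then
$m_1$ occurs after the last $k_1$, or $m_2$ occurs after the last $k_2$.
\end{itemize}
Indeed, the terms of the unfolding that lie between the last $k_1$ and the last
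$k_2$ come from letters of color $1$ after the former and letters of color $2$
after the latter. Both properties are preserved by reflection.

\begin{lemma}\label{l:key}
Let $T$ be a regular tableau with a reading word that satisfies \emph{(P1)}
and \emph{(P2)}. Let $d$ be the largest level containing a low letter, and let
$p$ be a box of level $d$ holding a low letter. Form $T'$ by giving this letter
the other low color and keeping its content. Then $T'$ is regular, and $p$ lies
in no tight square of $T$ or of $T'$.
\end{lemma}

\begin{proof}
We exclude four configurations. In each step we subtract a multiple of $3$ from
all entries to simplify the notation. The entries on levels greater than $d$
are multiples of $3$.

\smallskip
\emph{Step 1. A letter $k_1$ on level $d$ does not have southern neighbor
$k_2$, and a letter $k_2$ on level $d$ does not have western neighbor $k_1$.}

Reflection exchanges the two statements. Suppose that a $1$ on level $d$ has a
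$2$ below it. These are the last $1$ and the last $2$, since no $2$ shares a
level with a $1$. By (P2), a $-2$ is read after the $1$, or a $-1$ is read after
the $2$. In the first case, the $-2$ is on level $d$, and $-2,1$ are the corners
of a square (N). Its northeast entry is the low letter $-1$ on level $d+1$,
which is impossible. In the second case, the $-1$ cannot share level $d$ with
the $1$, so $-1,2$ are the corners of a square (N). Its northeast entry should
be $0$, but that box holds the $1$.

\smallskip
\emph{Step 2. No two low letters on level $d$ differ by $3$.}

By reflection, we may suppose that the letters are $1$ and $4$. They are the
corners of a tight square whose northeast entry must be $3$. Its southwest
entry is then $2$, contrary to Step~1.

\smallskip
\emph{Step 3. Level $d$ does not contain both $k_1$ and $(k+1)_2$.}

Suppose that it contains $1$ and $5$. They occupy consecutive boxes of the
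diagonal, so they span a $2\times2$ square. Its northeast entry is $3$. By
Step~1 its southwest entry is neither $2$ nor $4$, so the square is
\[ \sq{1}{3}{3}{5}\ . \]
By (P1), a $0$ and a $6$ are read between the two $3$'s. Neither is on level
$d$. Neither is on level $d+1$, because a tight square with corners $0,3$ or
$3,6$ on that level would have a low letter on level $d+2$. So both are on level
$d-1$, on either side of the southwest $3$. The tight square with corners $0,3$
has northeast entry $1$, and hence southwest entry $2$. The tight square with
corners $3,6$ has northeast entry $5$, and hence southwest entry $4$. Now $2$
and $4$ both lie on level $d-2$, which is impossible.

\smallskip
\emph{Step 4. A low letter on level $d$ is not the northeast entry of a tight
square.}

By reflection, we may suppose that the letter is $1$. The square is one of
\[ \sq{-1}{1}{0}{2}\qquad\text{and}\qquad\sq{0}{1}{2}{3}\ . \]
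Step~1 excludes the first. In the second, the $1$ and the $2$ are the last
occurrences of these letters, since $2$ cannot lie on level $d-1$ or $d$. By
(P2), a $4$ is read after the $1$, or a $5$ is read after the $2$. Step~2
excludes the former. The $5$ is not on level $d$ by Step~3, and it cannot share
level $d-1$ with the $3$. So $2,5$ are the corners of a square (S). Its
northeast entry should be $4$, but that box holds the $3$.

\smallskip
We can now finish. By Steps~2 and~4, the box $p$ is neither a corner nor the
northeast box of a tight square of $T$. It is not the southwest box of one
either, since the other three entries would all be multiples of $3$.

By reflection, we may suppose that $p$ holds $1$ in $T$ and $2$ in $T'$.
Consider those neighbors of $p$ that exist. The eastern neighbor is a multiple
of $3$, so it is at least $3$. The southern neighbor is at least $3$ by Step~1.
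The southeastern neighbor is at least $6$ by Steps~2 and~3, and the northwestern
neighbor is at most $-2$. Hence $T'$ satisfies the row, column and diagonal
conditions, and $p$ is not a corner of a tight square of $T'$. Tightness depends
only on the corners, so $T$ and $T'$ have the same tight squares. None of them
contains $p$.
\end{proof}

\begin{proposition}\label{p:toggle}
Let $T\in\RSST_\lambda$ be $\mu$-admissible. Each of the following operations,
when the box in question exists, gives another $\mu$-admissible element of
$\RSST_\lambda$.
\begin{enumerate}
\item In the $\prec$-last box $p(T)$ of color $1$ or $2$, exchange
$k_1\leftrightarrow k_2$.
\item In the $\prec$-first box $q(T)$ of color $2$ or $3$, exchange
$k_2\leftrightarrow k_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), Lemma~\ref{l:key} shows that the new tableau $T'$ is regular. It also
shows that $T$ and $T'$ have a common reading order in which $p(T)$ is last on
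its level. The two reading words differ only in the color of their last low
letter, so they have the same unfolding.

For (2), apply the same argument to the rotation of $T$. This is allowed
because (C2) is preserved by reversing and negating a word. Rotating back, we
again find a regular tableau with the same unfolding as $T$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Fix $\lambda$ and $\mu$ of size $n\ge2$. Give a tableau of type $(a,c,b)$ the
weight $t_1^at_2^ct_3^b$, and let $A$ be the total weight of the
$\mu$-admissible elements of $\RSST_\lambda$. Let $N(a,c,b)$ be the number of
these that are framed and have type $(a,c+2,b)$. Finally, put
\[
\Theta=\sum_{a+b=n}t_1^at_3^b+t_2\sum_{a+b=n-1}t_1^at_3^b .
\]
We compute $A$ in two ways.

Call an admissible tableau \emph{crossed} if $p(T)$ and $q(T)$ exist and
$q(T)\prec p(T)$. On crossed tableaux, neither operation of
Proposition~\ref{p:toggle} moves $p(T)$ or $q(T)$. The two operations are
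therefore commuting involutions, with orbits of size four. Each orbit has one
member in which both boxes have color $2$. These members are precisely the
framed tableaux with at least two boxes of color $2$. If such a member has type
$(a,c+2,b)$, then its orbit has weight
$(t_1+t_2)(t_2+t_3)\,t_1^at_2^ct_3^b$.

If $T$ is not crossed, then its colors, listed in the order $\prec$, form a
sequence $1^a3^b$ or $1^a2\,3^b$. For $a\ge1$, the two operations give
bijections between the admissible tableaux with color sequences
\[
1^a3^b\ \longleftrightarrow\ 1^{a-1}2\,3^b\ \longleftrightarrow\
1^{a-1}3^{b+1}.
\]
So all these sequences occur the same number $K$ of times. Hence
\begin{equation}\label{e:first}
A=K\Theta+(t_1+t_2)(t_2+t_3)\sum_{a+b+c=n-2}N(a,c,b)\,t_1^at_2^ct_3^b .
\end{equation}

For the second computation, recall that the product of two ribbon Schur
functions is the sum over the two ways of joining the ribbons end to end. For
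$a+b+c=n$, this gives
\[
h_ae_ch_b=s_{Z(a,c-2,b)}+s_{Z(a-1,c-1,b)}+s_{Z(a,c-1,b-1)}+s_{Z(a-1,c,b-1)}
+\varepsilon_c\,h_n .
\]
Here a term with a negative parameter is zero, $\varepsilon_0=\varepsilon_1=1$,
and $\varepsilon_c=0$ for $c\ge2$. Proposition~\ref{p:count} now yields
\begin{equation}\label{e:second}
A=g_{\lambda\mu(n)}\Theta+(t_1+t_2)(t_2+t_3)
\sum_{a+b+c=n-2}g_{\lambda\,\mu\,Z(a,c,b)}\,t_1^at_2^ct_3^b .
\end{equation}

Setting $t_2=t_3=0$ in \eqref{e:first} and \eqref{e:second} shows that
$K=g_{\lambda\mu(n)}$. Subtracting $K\Theta$ and dividing by
$(t_1+t_2)(t_2+t_3)$, we obtain $N(a,c,b)=g_{\lambda\,\mu\,Z(a,c,b)}$. \qed

\section{Comparison with \cite{BL}}\label{s:compare}

The colored Yamanouchi words of \cite{BL} encode a standard tableau by the rows
of its boxes, and their barred letters are read backwards. Our words encode it
by contents. Equal letters are then never adjacent, so no super relations are
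needed, and the generating function of the words is a sum of LLT polynomials at
$q=1$. Hooks use two of the three colors available in \cite{BLLT}, and the third
color supplies the second turn. This explains why the two problems share their
combinatorics. It does not derive the noncommutative identity of \cite{BL} from
that of \cite{BLLT}.

The hook rules of \cite{BHook,Liu,BL} first count a sum of two coefficients, and
then separate the two by adding or removing a single bar.
Proposition~\ref{p:toggle} extends that idea. In \cite{BL} the bar sits at the
end of the reading word. With three colors, the boxes $p(T)$ and $q(T)$ can lie
in the interior of the tableau, which is why Lemma~\ref{l:key} is needed.

A ribbon with $k-1$ turns leads in the same way to Lam's algebra with $k$
colors. To reach all ribbons by this method, one would need an analog of
Theorem~\ref{t:blasiak} for every $k$, with reading words that permit the
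corresponding recolorings. Even for $k=3$, the individual terms of
Corollary~\ref{c:sum} remain differences of two counts. We leave both problems
open.

\begin{thebibliography}{99}

\bibitem{BLLT} J.~Blasiak, Haglund's conjecture on 3-column Macdonald
polynomials, \emph{Math. Z.} \textbf{283} (2016), 601--628.

\bibitem{BHook} J.~Blasiak, Kronecker coefficients for one hook shape,
\emph{S\'em. Lothar. Combin.} \textbf{77} (2017), Art.~B77c.

\bibitem{BF} J.~Blasiak and S.~Fomin, Noncommutative Schur functions,
switchboards, and Schur positivity, \emph{Selecta Math.} \textbf{23} (2017),
727--766.

\bibitem{BL} J.~Blasiak and R.~I. Liu, Kronecker coefficients and
noncommutative super Schur functions, \emph{J. Combin. Theory Ser. A}
\textbf{158} (2018), 315--361.

\bibitem{FG} S.~Fomin and C.~Greene, Noncommutative Schur functions and their
applications, \emph{Discrete Math.} \textbf{193} (1998), 179--200.

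\bibitem{GR} A.~M. Garsia and J.~Remmel, Shuffles of permutations and the
Kronecker product, \emph{Graphs Combin.} \textbf{1} (1985), 217--263.

\bibitem{Ges} I.~M. Gessel, Multipartite $P$-partitions and inner products of
skew Schur functions, \emph{Contemp. Math.} \textbf{34} (1984), 289--317.

\bibitem{GKX} P.~L. Guo, M.~Kang and R.~Xiong, Colored tableaux and Kronecker
coefficients, arXiv:2612.26919.

\bibitem{Lam} T.~Lam, Ribbon Schur operators, \emph{European J. Combin.}
\textbf{29} (2008), 343--359.

\bibitem{Las} A.~Lascoux, Produit de Kronecker des repr\'esentations du groupe
sym\'etrique, \emph{Lecture Notes in Math.} \textbf{795}, Springer, 1980,
319--329.

\bibitem{LP} A.~Lauda and G.~Panova, Two-row Kronecker coefficients via
Gaussian forests, arXiv:2612.11653.

\bibitem{Lit} D.~E. Littlewood, The Kronecker product of symmetric group
representations, \emph{J. London Math. Soc.} \textbf{31} (1956), 89--93.

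\bibitem{Liu} R.~I. Liu, A simplified Kronecker rule for one hook shape,
\emph{Proc. Amer. Math. Soc.} \textbf{145} (2017), 3657--3664.

\bibitem{PS} I.~Pak and Z.~Slonim, Almost all Kronecker coefficients have a
combinatorial interpretation, arXiv:2612.28645.

\end{thebibliography}

\end{document}
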